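# Phonon-Polariton Generation at the Damping Limit in Patterned Ferroelectric Crystals

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Using the theory of passive networks, we have determined the largest THz energy that a given optical pump can draw from a damped ferroelectric crystal, and have constructed structures that draw it. We show that lattice damping sets a limit that no patterning or pump shaping can exceed. For a pump shaped only in time, we find the exact optimum over all linear, passive, time-invariant structures. For a train of N pulses, it grows no faster than N², and at large N it grows linearly with a slope that we give explicitly. For a pump swept across the crystal, we construct a waveguide that extracts a fraction of the damping limit arbitrarily close to one, at all frequencies at once and for every pulse shape. A uniformly pumped, perfectly velocity-matched crystal reaches at most 81.5% of the limit at one frequency, and at most 47.3% for a Gaussian pulse when absorption is quadratic in frequency. The new waveguide therefore yields up to 2.11 times the optimized Gaussian-pulse output for the same accumulated Kerr phase. The results are analytical, and the constructions assume ideal lossless circuit elements.

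**INTRODUCTION**

An ultrafast optical pulse drives phonon-polaritons in a ferroelectric crystal through a Raman force on the ions and through rectification by the electrons [1]. Ward et al. showed that the response can be controlled by patterning the crystal and by shaping the pump [2]. With seven pulses they raised the polariton energy in a LiNbO₃ resonator by a factor of 6.25, close to the saturation value of that resonator, and they estimated a larger but still finite value for silvered walls. The best possible structure for a given pump was left undetermined.

Photonic crystal cavities have since been developed [3], but the most efficient sources rely on velocity matching. Examples are tilted pulse fronts [4], periodically inverted crystals driven by pulses or pulse trains [5,6], multi-bounce slabs [7], and thin-film transmission lines [8]. THz absorption limits their useful length. It can be mitigated by extracting the radiation sideways [9] or in stages [10]. Each of these studies optimizes a chosen geometry. Geometry-independent limits are known for scatterers and for emitters near them [11,12], and Bode-Fano limits have recently been derived for small absorbing particles [13]. These treat sources outside the lossy material.

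Here we optimize over the structure itself for a source inside the crystal. Our starting inequality is the maximum power transfer argument, used in a similar way in [11]. Our resonator analysis builds on the matching theory of Fano and Youla [14], and water-filling under Bode-Fano constraints is known in communications [15]. The waveguide is related to the distributed amplifier [16] and to distributed antenna feeding of THz modulators [17]. To our knowledge, the exact optimum for a polariton source and the waveguide that removes its bandwidth restriction are new.

**THEORETICAL DETAILS**

We describe the polarization along the optic axis by one optic phonon, with transverse and longitudinal frequencies $\omega_T$ and $\omega_L$ and damping rate $\Gamma$. Let $\Omega^2=\omega_L^2-\omega_T^2$. We multiply the electric field by $\sqrt{\varepsilon_0\varepsilon_\infty}$ and divide the displacement and polarization by the same factor. The mass-weighted ionic coordinate $Q$ then obeys

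$$\ddot Q+\Gamma\dot Q+\omega_T^2Q=\Omega E+F,\qquad D=E+\Omega Q+p. \tag{1}$$

The Raman force $F$ and the electronic polarization $p$ are fixed multiples of the local pump intensity $I$. Both change sign in an inverted domain. The crystal starts at rest. It is convenient to define

$$g=F+\frac{\ddot p-\Gamma\dot p+\omega_T^2p}{\Omega},\qquad \theta=\Gamma\left(\frac1{\omega_T^2}-\frac1{\omega_L^2}\right). \tag{2}$$

Well below $\omega_T$, the permittivity is $\varepsilon_s=\varepsilon_\infty\omega_L^2/\omega_T^2$, and its loss tangent is $\omega\theta$.

We call everything not contained in equation (1) the *structure*. It includes the magnetic field, air holes, metal and outgoing radiation. By Poynting's theorem, it receives power $-E\dot D$ per unit crystal volume.

A pump shaped only in time has the form $\phi(\mathbf r)I(t)$, as in a thin film at normal incidence. Put $V=\int\phi^2\,d^3r$ and replace each variable $X$ by $V^{-1}\int\phi X\,d^3r$. The projected variables obey equation (1). The components orthogonal to $\phi$ obey it with no source, so they are passive and may be counted with the structure. Whatever its shape, the structure is thus a one-port with voltage $E$ and current $J=-\dot D$.

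If the structure is linear, passive and time-invariant, its admittance $Y(s)$ is positive-real (PR) [18]. This means that $Y$ is analytic with $\mathrm{Re}\,Y\ge0$ for $\mathrm{Re}\,s>0$, and is real for real $s$. We use the following standard properties.

- Sums, reciprocals and compositions of PR functions are PR.
- All or part of a pole at zero or infinity may be subtracted, leaving a PR function.
- Every PR function is a locally uniform limit of rational PR functions in the open right half-plane.
- Every rational PR function is the admittance of a lossless network terminated in one resistor [19]. The resistor represents the output line.

Let $\Lambda=s^2+\Gamma s+\omega_T^2$. The admittance of the crystal is

$$Y_c(s)=s+\frac{\Omega^2}{s+\Gamma+\omega_T^2/s}, \tag{3}$$

and equation (1) gives $(Y+Y_c)E=-s(p+\Omega F/\Lambda)$. At $s=i\omega$ we have $\mathrm{Re}\,Y_c=\Gamma\Omega^2\omega^2/|\Lambda|^2$. Since $F/p$ is real, we also have $|\Lambda p+\Omega F|=\Omega|g(\omega)|$, where $g(\omega)=\int g\,e^{-i\omega t}dt$. The energy taken up by the port, $(V/\pi)\int_0^\infty \mathrm{Re}\,Y\,|E|^2d\omega$, is therefore

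$$U=\int_0^\infty\Phi\,T\,d\omega,\qquad \Phi=\frac{V|g(\omega)|^2}{4\pi\Gamma},\qquad T=\frac{4\,\mathrm{Re}\,Y\,\mathrm{Re}\,Y_c}{|Y+Y_c|^2}\le1. \tag{4}$$

This bounds the emitted energy. It equals the emitted energy for a uniformly pumped, electrically small crystal with electrodes connected to a lossless network and an output line. Direct substitution also gives

$$T=1-|\rho|^2,\qquad \rho=\frac{Z-\Gamma}{Z+\Gamma},\qquad Z=s+\frac{\omega_T^2}{s}+\frac{\Omega^2}{s+Y}. \tag{5}$$

**RESULTS AND DISCUSSION**

### The Damping Limit

*For any structure and any pump $I(\mathbf r,t)$, the energy stored or emitted at any time after the pump has ended is at most*

$$U_0=\frac1{4\Gamma}\iint g^2\,dt\,d^3r. \tag{6}$$

To see this, let $u=(E^2+\dot Q^2+\omega_T^2Q^2)/2$ be the energy density in the crystal. Equation (1) gives

$$\dot u-E\dot D=F\dot Q-E\dot p-\Gamma\dot Q^2.$$

Integrate over time and substitute $\Omega E=\ddot Q+\Gamma\dot Q+\omega_T^2Q-F$ in the term $E\dot p$. The integral of $F\dot p$ vanishes because $F\propto p$. Integrating the remaining terms by parts, we find that the energy held in the crystal plus that passed to the structure is

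$$\iint(g\dot Q-\Gamma\dot Q^2)\,dt\,d^3r=U_0-\Gamma\iint\left(\dot Q-\frac{g}{2\Gamma}\right)^2dt\,d^3r. \tag{7}$$

This proves the bound. It remains valid under pump depletion and cascading if $I$ is the actual intensity in the crystal. For a temporally shaped pump, $U_0=\int_0^\infty\Phi\,d\omega$.

Well below $\omega_T$, let $P=2dI/(n_0c)$ be the rectified polarization in SI units, where $d$ is the nonlinear coefficient and $n_0$ is the optical index. Then

$$U_0\simeq\frac{\iint P^2\,dt\,d^3r}{4\varepsilon_0\varepsilon_s\theta}. \tag{8}$$

The limit is proportional to $\iint I^2$, which also measures the Kerr phase accumulated by a pump of given energy. The fraction $U/U_0$ thus compares sources at equal Kerr phase.

### Optimal Polariton Resonator

Equation (4) reaches $U_0$ only if $Y=\overline{Y_c}$ across the pump spectrum. We now find how close a causal structure can come. We assume $\Gamma\le\Omega$, and that $\Phi$ is bounded, nonzero, and vanishes above some $\omega_m<\omega_T$. A spectral tail beyond $\omega_m$ changes the optimum by at most $\int_{\omega_m}^\infty\Phi\,d\omega$.

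For positive $\lambda$, $\nu$ and $A$, define

$$w=\frac{(\omega^2-\nu^2)^2+A^2\omega^2}{\omega^2},\qquad \ell=\tfrac12\ln_+\frac{\Phi}{\lambda w},\qquad \mu_k=\frac1\pi\int_0^\infty\omega^k\ell\,d\omega, \tag{9}$$

where the subscript $+$ denotes the positive part.

*There exist $\lambda,\nu,A>0$ such that*

$$A=\Gamma-\mu_0,\qquad \mu_{-2}+\frac{A}{\nu^2}=\frac{\Gamma}{\omega_T^2},\qquad \mu_2+A\nu^2+\frac{\Gamma^3-A^3}{3}=\Gamma\omega_L^2. \tag{10}$$

*The maximum of $U$ over all linear, passive, time-invariant structures is*

$$U_*=\int_0^\infty(\Phi-\lambda w)_+\,d\omega. \tag{11}$$

*Finite lossless networks with one output line approach it arbitrarily closely.*

We first construct the structure, then show that it is optimal, and finally solve equations (10).

**Construction.** Let $\ell\ge0$ be any bounded, nonzero function supported in a compact subset of $(0,\infty)$. Suppose that $A=\Gamma-\mu_0>0$, and that the last two relations in (10) hold for some $\nu$ with "$\le$" in place of "$=$". Set

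$$\rho_*(s)=\frac{s^2-As+\nu^2}{s^2+As+\nu^2}\exp\left[-\frac{2s}{\pi}\int_0^\infty\frac{\ell(\omega)\,d\omega}{s^2+\omega^2}\right]. \tag{12}$$

By Poisson's formula, $|\rho_*|<1$ in the right half-plane and $|\rho_*(i\omega)|=e^{-\ell}$ almost everywhere. Hence $Z=\Gamma(1+\rho_*)/(1-\rho_*)$ is PR. Expanding the identity $\mathrm{artanh}(\Gamma/Z)=-\frac12\ln\rho_*$ gives

$$Z=\frac{\omega_0^2}{s}+O(1)\quad(s\to0),\qquad Z=s+\frac{\omega_1^2}{s}+O(s^{-2})\quad(s\to\infty), \tag{13}$$

with

$$\frac{\Gamma}{\omega_0^2}=\mu_{-2}+\frac A{\nu^2},\qquad \Gamma\omega_1^2=\mu_2+A\nu^2+\frac{\Gamma^3-A^3}3.$$

Our assumptions therefore say that $\omega_0\ge\omega_T$ and $\omega_1\le\omega_L$.

It follows that $Z_1=Z-s-\omega_T^2/s$ is PR. It is nonzero because $\ell$ is nonzero, and $sZ_1\to\omega_1^2-\omega_T^2\le\Omega^2$ at infinity. Thus $\Omega^2/Z_1$ has a pole at infinity with coefficient at least one, and

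$$Y=\Omega^2/Z_1-s$$

is PR. By equation (5), this structure has $T=1-e^{-2\ell}$. For the $\ell$ of equations (9) and (10), it delivers the energy (11), and it has $\omega_0=\omega_T$ and $\omega_1=\omega_L$.

**Optimality.** It suffices to consider rational competitors. Indeed, $Y(i\omega+\delta)\to Y(i\omega)$ almost everywhere as $\delta\downarrow0$, and $Y(s+\delta)$ is a limit on the imaginary axis of rational PR functions. Since $0\le T\le1$, dominated convergence carries these limits over to $U$. The same argument, with [19], shows that finite networks approach $U_*$.

For a rational PR admittance, the function $Z$ in equation (5) has the expansions (13) with $\omega_0\ge\omega_T$ and $\omega_1\le\omega_L$. Let $\rho$ be its reflection coefficient, and define

$$f(s)=-\frac{(s^2+As+\nu^2)(s^2-As+\nu^2)}{s^2}\left(\frac{\rho}{\rho_*}-1\right).$$

The prefactor equals $w$ on the imaginary axis, and it cancels the zeros of $\rho_*$. Therefore $f$ is analytic in the right half-plane and bounded there away from the origin. Equation (13) gives

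$$f=-\frac{b_0}{s}+O(1)\quad(s\to0),\qquad f=\frac{b_\infty}{s}+O(s^{-2})\quad(s\to\infty),$$

where

$$b_0=2\Gamma\nu^4(\omega_T^{-2}-\omega_0^{-2})\ge0,\qquad b_\infty=2\Gamma(\omega_L^2-\omega_1^2)\ge0.$$

Applying Cauchy's theorem to $f+b_0/s$ on a large right half-disk yields

$$\int_0^\infty\mathrm{Re}f(i\omega)\,d\omega=\frac\pi2(b_0+b_\infty)\ge0. \tag{14}$$

On the imaginary axis we also have

$$\Phi\left(|\rho|^2-|\rho_*|^2\right)\ge2\Phi|\rho_*|^2\,\mathrm{Re}\left(\frac\rho{\rho_*}-1\right)\ge2\lambda\,\mathrm{Re}f. \tag{15}$$

The first step is the inequality $|z|^2-1\ge2\,\mathrm{Re}(z-1)$. The second is an equality where $\ell>0$, because there $\Phi|\rho_*|^2=\lambda w$. Elsewhere $|\rho_*|=1$, $\Phi\le\lambda w$ and $\mathrm{Re}(\rho/\rho_*-1)\le0$, so it holds there as well. The left side of (15) integrates to $U_*-U$, which is nonnegative by (14).

**Existence of the constants.** Let $\xi=1-\omega_m^2/\omega_T^2$, and fix a point of the rectangle

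$$\omega_L^2\le\nu^2\le\omega_L^2/\xi,\qquad \xi\Gamma\le A\le\Gamma.$$

For the function $\ell$ in equation (9), define

$$A'=\Gamma-\mu_0,\qquad W=\Gamma\omega_L^2-\mu_2-\frac{\Gamma^3-A'^3}{3},\qquad \nu'^2=\frac W{A'},\qquad G=\mu_{-2}+\frac{A'}{\nu'^2}.$$

As long as $\mu_{-2}\le\Gamma/\omega_T^2$, we have $\mu_0\le\omega_m^2\mu_{-2}\le(1-\xi)\Gamma$, and

$$\Gamma\omega_L^2\ge W\ge\Gamma\omega_L^2-(\omega_m^2+\Gamma^2)\mu_0\ge\omega_L^2A'. \tag{16}$$

Hence $(\nu',A')$ lies in the same rectangle.

For large $\lambda$, $\ell=0$ and $G=\Gamma/\omega_L^2$. As $\lambda$ decreases and $\ell$ grows, $G$ increases strictly, since

$$dG=\frac1\pi\int_0^\infty\left[\left(\frac1\omega-\frac{\omega}{\nu'^2}\right)^2+\frac{A'^2}{\nu'^4}\right]d\ell\;d\omega .$$

Because $\mu_{-2}\to\infty$ as $\lambda\to0$ and $G>\mu_{-2}$, the function $G$ reaches $\Gamma/\omega_T^2$ before $\mu_{-2}$ does. This crossing selects a unique $\lambda$, which depends continuously on $(\nu,A)$ by strict monotonicity. Brouwer's theorem gives a fixed point of the map $(\nu,A)\mapsto(\nu',A')$. That point solves equations (10), completing the proof.

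### Coherent Control with Pulse Trains

Two simple consequences of this solution govern repetitive excitation. First, every bounded $\ell$ supported in a compact subset of $(0,\omega_m]$ with $\mu_{-2}\le\theta$ is realizable. This follows from the construction with $\nu=\omega_L$, using equation (16).

Second, equations (10) imply

$$\mu_{-2}-\frac{2\mu_0}{\omega_L^2}+\frac{\mu_2}{\omega_L^4}\le\theta-A\left(\frac1\nu-\frac\nu{\omega_L^2}\right)^2\le\theta.$$

The optimal $\ell$ therefore has $\mu_{-2}\le\theta/\gamma$, where $\gamma=(1-\omega_m^2/\omega_L^2)^2$ is close to one in the lower polariton branch. Since $T\le2\ell$,

$$U_*\le\frac{2\pi\theta}{\gamma}\sup_\omega\,\omega^2\Phi. \tag{17}$$

Let $\Phi_1$ be the spectrum of one pulse, which we take to be continuous, and let $U_c$ be the right side of (17) for that pulse. A train of $N$ such pulses with period $t_r=2\pi/\omega_r$ has

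$$\Phi_N=\Phi_1\,\frac{\sin^2(N\omega t_r/2)}{\sin^2(\omega t_r/2)}.$$

*The optimal energy $U_*(N)$ satisfies*

$$U_*(N)\le N^2U_c,\qquad \lim_{N\to\infty}\frac{U_*(N)}N=\omega_r\sum_{m\ge1}\Phi_1(m\omega_r). \tag{18}$$

The inequality follows from $\Phi_N\le N^2\Phi_1$. For the limit, note that $\Phi_N/N$ is $\Phi_1$ times a Fejér kernel, and it concentrates weight $\omega_r\Phi_1(m\omega_r)$ at each harmonic. Using $T\le1$ for $\omega\ge\omega_r/2$ gives the stated value as an upper bound on that range. Below $\omega_r/2$ we have $\omega^2\Phi_N\le\pi^2\Phi_1/t_r^2$, so the argument for (17) bounds the remaining contribution independently of $N$.

For the lower bound, set $\ell$ equal to a constant $\ell_0$ on intervals around the harmonics below $\omega_m$, and zero elsewhere. Make the intervals narrow enough that $\mu_{-2}\le\theta$. As $N\to\infty$, this structure collects the fraction $1-e^{-2\ell_0}$ of every harmonic. Since $\ell_0$ is arbitrary, equation (18) follows.

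For widely spaced pulses, the slope in (18) tends to the single-pulse damping limit $U_0$. The bounds $N^2U_c$ and $NU_0$ then cross at $N_c=U_0/U_c$. For a Gaussian intensity $\exp(-t^2/2\sigma^2)$ with spectrum well below $\omega_T$,

$$N_c\simeq\frac{e}{4\sqrt\pi}\,\frac\sigma\theta\simeq0.38\,\frac\sigma\theta. \tag{19}$$

Nominal room-temperature values for stoichiometric LiNbO₃ are a THz index of 4.96 and an absorption coefficient of 17 cm⁻¹ at 1 THz [4]. They give $\theta\approx2.6$ fs, so $N_c\approx12.5$ for pulses of 200 fs duration. No passive, time-invariant structure can extract more than about 8% of $U_0$ from one such pulse applied simultaneously across the crystal.

The amplification factors in [2] compare stored energies within one leaky cavity, so they are not numerically the same quantity as $U_*$. Equation (18) gives the largest energy per pulse that any redesign of the cavity can deliver under this excitation. Equation (6) also bounds the energy it can store.

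### Conjugate Polariton Waveguide

Spatial shaping removes the restriction (17). Divide the crystal into $M$ identical, electrically small cells arranged in a ring, and illuminate cell $n=0,\dots,M-1$ with $I(t-n\Delta)$. This describes one pulse passing once around the ring. Let $K$ be the periodic second difference,

$$(KX)_n=\frac{2X_n-X_{n+1}-X_{n-1}}{\Delta^2}.$$

Its eigenvalues are $\kappa_q^2$, with $\kappa_q=(2/\Delta)|\sin(\varphi_q/2)|$ and $\varphi_q=2\pi q/M$. Connect the cells to the network

$$J=J_1+\Omega J_2,\qquad \dot J_1=KE,\qquad \Omega E=\Gamma J_2+K\!\int\! J_2\,dt+v,\qquad Kv=\omega_T^2\dot J_2. \tag{20}$$

This network is passive and time-invariant, and it couples only nearest neighbors. The current $J_1$ flows into a chain of inductors of value $\Delta^2$ joining adjacent cells. Each cell also drives, through an ideal transformer, a loop carrying $J_2$. The loop contains three elements:

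- an output line of impedance $\Gamma$;
- capacitors of value $\Delta^2$, each shared with one adjacent loop;
- a node, at voltage $v$, of a second inductor chain with links of value $\omega_T^2\Delta^2$.

The output lines are the only elements that remove energy.

*For every pulse shape with finite $U_0$, the energy delivered to the output lines satisfies*

$$U/U_0\to1\qquad\text{as}\qquad\Delta\to0,\quad M\Delta\to\infty. \tag{21}$$

*The network does not depend on the pulse shape.*

To prove this, expand in the eigenvectors of $K$. The mode $q=0$ delivers no output. In every other mode, equations (20) give the admittance

$$Y(s,\kappa)=\frac{\kappa^2}s+\frac{\Omega^2}{\kappa^2/s+\Gamma+\omega_T^2s/\kappa^2}=Y_c\!\left(\frac{\kappa^2}{s}\right),\qquad \kappa=\kappa_q. \tag{22}$$

This is the classical low-pass to high-pass transformation of the crystal's own equivalent circuit, with a pivot frequency set by the wavevector. At $s=i\omega$ and $\kappa=\omega$,

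$$Y(i\omega,\omega)=Y_c(-i\omega)=\overline{Y_c(i\omega)}. \tag{23}$$

Thus $T(\omega,\kappa)=1$ along the entire line $\kappa=\omega$, with lattice dispersion and damping included exactly. Each mode obeys the causal restrictions derived above, but the moving pump addresses a different mode at each frequency.

Summing equation (4) over the modes gives

$$U=\int_0^\infty\Phi(\omega)\sum_qc_q\,T(\omega,\kappa_q)\,d\omega,\qquad c_q=\left|\frac1M\sum_ne^{in(\varphi_q-\omega\Delta)}\right|^2,$$

where $\Phi$ refers to the total volume and $\sum_qc_q=1$. Let $\delta_q$ be the distance between $\varphi_q$ and $\omega\Delta$ modulo $2\pi$. The geometric sum gives $c_q\le\pi^2/(M\delta_q)^2$. Hence, for any $\zeta>0$,

$$\sum_{\delta_q>\zeta\Delta}c_q\le\frac{2\pi^2}{(\zeta M\Delta)^2}+\frac{\pi}{\zeta M\Delta}\to0.$$

The remaining modes have $|\kappa_q-\omega|\le\zeta+\omega^3\Delta^2/24$. For each $\omega>0$, $T$ is continuous at $\kappa=\omega$. Taking the limit in (21) and then $\zeta\to0$ shows that $\sum_qc_qT\to1$. Dominated convergence proves (21).

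The transfer amplitude from the pump to $J_2$ is also continuous at $\kappa=\omega$, and its modulus is largest there. The same estimate therefore shows that the $M$ outputs become delayed copies of one waveform in the mean-square sense. Fixed delays and a lossless combiner can collect them into a single line.

Equations (22) and (23) do not rely on a single phonon or on constant damping, which matters because the damping in LiNbO₃ varies with frequency [20]. Consider any rational PR $Y_c$ with $\mathrm{Re}\,Y_c>0$ for $\omega>0$, driven by an effective polarization $p_{\rm eff}$. The power delivered locally obeys

$$-\mathrm{Re}\left[\overline E\,(Y_cE+sp_{\rm eff})\right]\le\frac{\omega^2|p_{\rm eff}|^2}{4\,\mathrm{Re}\,Y_c}.$$

The admittance $Y_c(K/s)$ is passive, and it attains this limit by the same proof.

### Comparison with Velocity Matching

We compare with a uniformly pumped crystal of length $L$, perfectly velocity matched, whose output is collected at its end without reflection. This is the ideal form of the sources in [4–8] and of each stage in [10]. In this subsection we use the usual slowly varying envelope approximation.

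Let $y(z)$ be the polariton amplitude at one frequency, scaled so that the square in equation (7) vanishes at $y=1$. Without output coupling, the amplitude saturates at $y=2$, where all the work done by the pump is absorbed. With intensity absorption coefficient $\alpha$, we have $y'=-(\alpha/2)(y-2)$ and $y(0)=0$. By equation (7), the extracted fraction is

$$R_1=\frac1L\int_0^L\left[1-(1-y)^2\right]dz=\frac{2(1-e^{-x})^2}{x},\qquad x=\frac{\alpha L}2. \tag{24}$$

Its maximum is 0.815, at $x\approx1.26$. Phase mismatch and domain inversion insert only unit-modulus factors in the integral for the exit field, so they cannot raise it.

For a Gaussian pulse and $\alpha\propto\omega^2$, write $x=a\omega^2\sigma^2$, so that $a$ is proportional to $L$. We average over $\Phi\propto e^{-\omega^2\sigma^2}$ using

$$\int_{-\infty}^\infty\frac{e^{-b u^2}-e^{-b'u^2}}{u^2}\,du=2\sqrt\pi\left(\sqrt{b'}-\sqrt b\right).$$

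The result is

$$\bar R_1=\frac4a\left(2\sqrt{1+a}-1-\sqrt{1+2a}\right). \tag{25}$$

Its maximum is 0.473, near $a=3.45$. At equal Kerr phase, the conjugate waveguide thus exceeds the optimized crystal by a factor approaching 1.23 at one frequency and 2.11 for a Gaussian pulse. At equal intensity and length the advantage is unbounded, since $\bar R_1\propto L^{-1/2}$ for long crystals.

A simpler line captures this behavior when the pump spectrum lies well below $\Gamma$, where lattice dispersion is negligible. Take a velocity-matched transmission line and connect it to output lines of impedance $R$ through closely spaced capacitors $C$. For $\omega RC\ll1$, each tap has conductance $\omega^2C^2R$. This has the same frequency dependence as the conductance of the crystal, so one choice of taps equates the two across the band.

With this choice, $y'=-\alpha(y-1)$, where $\alpha$ is the material absorption of the loaded line. Collecting the end output as well as the taps gives

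$$R_2=1-\frac{1-e^{-4x}}{4x},\qquad \bar R_2=\frac{\sqrt{1+4a}-1}{\sqrt{1+4a}+1}. \tag{26}$$

Table I shows that the improvement appears at moderate lengths.

**Table I:** Fraction of the damping limit extracted from a Gaussian pulse, from equations (25) and (26).

| Normalized length $a$ | 1 | 3.45 | 10 | 50 | $\infty$ |
|---|---|---|---|---|---|
| Velocity-matched crystal | 0.385 | 0.473 | 0.420 | 0.259 | 0 |
| Tapped line | 0.382 | 0.587 | 0.730 | 0.868 | 1 |

Side-coupled geometries [9] and nonuniform pump profiles are not described by equation (24), and we have not computed their fractions. They obey equation (6), so none can exceed the limiting fraction in (21).

The constructions take the pump as prescribed and neglect conductor loss. Part of the broadband gain lies at low frequencies, which a guided output carries more readily than a free-space beam. How much of the gain survives in a fabricated device remains to be measured.

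**CONCLUSIONS**

The limits of both temporal and spatial control of polariton generation have been established. Under temporal shaping, the best passive, time-invariant structure of any geometry delivers the energy in equation (11), and a long pulse train yields the linear growth in equation (18). Under spatial shaping, a single swept pulse on the conjugate waveguide approaches the damping limit at all frequencies simultaneously, and no structure can exceed that limit. Within the model, the conjugate waveguide therefore outperforms ideal velocity matching in a uniformly pumped crystal, and further gains at a given pump require a change in the material.
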